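\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\top}
\newcommand{\pp}[1]{P_{#1}^{\perp}}
\newcommand{\cond}{\overset{d}{\to}}
\newcommand{\op}{o_{\p}}
\newcommand{\betahat}{\hat\beta}
\DeclareMathOperator{\Tr}{tr}

\begin{document}

\title{Adaptive Inference Without Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a coefficient in a high-dimensional partially linear model with an arbitrary design. We construct one estimator that attains the minimax rate for every pair of sparse approximation profiles of the two nuisance vectors, without knowing the profiles or which vector is sparser. In particular, it is efficient when one sparsity is $o(\sqrt n/\log p)$ and the other is merely $o(n/\log p)$. The upper bounds hold for all $p\ge n$, and matching lower bounds are proved for $p\ge n^{2+c}$.
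\end{abstract}

\section{Introduction}

Confidence intervals for a single coefficient in high dimensions became available with the de-biased lasso of \citet{javanmard2014}, \citet{vandegeer2014}, and \citet{zhang2014}. Much of the later work asks how little needs to be assumed. Consider the partially linear model
\begin{align}\label{eq:model}
Y=X\beta+\mu+\epsilon,\qquad X=\nu+\eta,
\end{align}
where $Y,X\in\R^n$ are observed and $\epsilon,\eta$ are errors. The unknown means $\mu$ and $\nu$ are to be approximated by a few columns of an observed matrix $Z\in\R^{n\times p}$. When $\mu=Z\gamma$ and $\nu=Z\delta$, we write $s_\gamma$ and $s_\delta$ for the sparsities of $\gamma$ and $\delta$.

\citet{law2019} showed that no compatibility condition on $Z$ is needed. Their estimator, built from exponential weights, is efficient if $\max(s_\gamma,s_\delta)=o(\sqrt n/\log p)$ and both squared approximation errors are $o(\sqrt n)$. They also argued that a restriction on both sparsities is the price of dropping compatibility. For well-conditioned random designs, it is the smaller sparsity that matters; see \citet{cai2017}, \citet{javanmard2018}, \citet{bellec2022}, and \citet{bradic2022}, and, for treatment effects, \citet{bradicwager2019} and \citet{liu2023}. If the approximation errors decay like $s^{-\xi_1}$ and $s^{-\xi_2}$, \citet{bradic2019} showed for random designs that the $\sqrt n$-rate is attainable exactly when $\max(\xi_1,\xi_2)>1/2$.

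The work closest to ours is recent. \citet{gu2026a} and \citet{gu2026b} improved on the product rate of \citet{chernozhukov2018} for general bounded function classes, and \citet{hu2026} proved the matching lower bound for two different classes. Suppose the classes have approximation errors $a_\gamma/\sqrt n$ and $a_\delta/\sqrt n$, and stochastic errors $\sqrt{k_\gamma/n}$ and $\sqrt{k_\delta/n}$. The sharp rate is then $n^{-1/2}$ plus $n^{-1}$ times
\begin{align}\label{eq:four}
a_\gamma a_\delta+\min\left\{k_\gamma+a_\gamma\sqrt{k_\delta},\ k_\delta+a_\delta\sqrt{k_\gamma}\right\}.
\end{align}
The estimator that attains it switches between two constructions, according to which nuisance is easier, and is tuned using the error budgets. \citet{hu2026} list adaptation to unknown budgets as an open direction. This leaves two questions. What is the optimal rate when $\mu$ and $\nu$ can be approximated at all sparsity levels, each with its own error? And can it be attained without knowing these errors?

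We answer both. The rate is $n^{-1/2}+\B/n$, where $\B$ is an explicit functional of the two approximation profiles. One estimator attains it for all profiles and all designs, with no logarithmic loss for adaptation. When both means can be estimated consistently, the same estimator is efficient if $\B=o(\sqrt n)$, and this condition cannot be weakened. The functional $\B$ is at most of the order of \eqref{eq:four} at the best pair of sparsity levels, and it can be smaller by a power of $n$. Our results contain the limit theorems for $\beta$ of \citet{law2019}, and they show that the necessity claim in that paper is incorrect.

We keep the assumption of \citet{law2019} that $\epsilon$ and $\eta$ are independent. The three papers from 2026 need only conditional mean zero errors, but assume independent, identically distributed, bounded observations. The two settings are therefore not nested.

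\subsection{Organization of the Paper}
Notation follows below. Section \ref{sec:q1} defines the estimator and states the upper bounds. Sections \ref{sec:library} and \ref{sec:q} extend them to libraries of learners and to vector $\beta$. Section \ref{sec:lower} gives the lower bound and evaluates the rate in examples. Section \ref{sec:computation} comments on computation, and all proofs are in Section \ref{sec:proofs}.

\subsection{General Notation and Definitions}
Throughout, $p\ge n\ge3$ and $\lambda=\log p$. The objects $Z,\mu,\nu$ are fixed and may depend on $n$. If they are random and independent of the errors, our bounds apply conditionally. A model is a set $m\subseteq\{1,\dots,p\}$. We write $P_m$ for the projection onto the span of the columns $Z_m$, and $\pp m=I-P_m$. A vector $\xi$ is sub-Gaussian with parameter $K$ if $\e\exp(t^\T\xi)\le\exp(K^2\|t\|^2/2)$ for all $t\in\R^n$.

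\begin{definition}
A \emph{profile} is a non-increasing function $A:\{1,2,\dots\}\to[0,\infty)$. The profile of a vector $f\in\R^n$ is $a_f(s)=\min_{|m|\le s}\|\pp mf\|$. A sequence $g=(g_1,g_2,\dots)$ is \emph{admissible} for $A$ if
\begin{align*}
0\le g_i\le\sqrt\lambda\ \text{ for all } i,\qquad \sum_{i>s}g_i^2\le A(s)^2\ \text{ for all } s\ge1.
\end{align*}
\end{definition}

\begin{definition}
For profiles $A$ and $B$, let $\E(A)=\min_{s\ge1}\{A(s)^2+\lambda s\}$ and
\begin{align*}
\B(A,B)=\sup\Big\{\sum_ig_id_i:\ g\text{ is admissible for }A,\ d\text{ is admissible for }B\Big\}.
\end{align*}
We abbreviate $\E(a_f)$ to $\E(f)$ and $\B(a_f,a_{f'})$ to $\B(f,f')$.
\end{definition}

Here $\E(f)$ is the usual oracle prediction error. The quantity $\B$ is the largest inner product of two signals that obey the profiles and whose coefficients lie below the detection level. It is monotone in each profile.

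Every $g$ admissible for $A$ has $\|g\|^2\le\E(A)$. Equality holds for the \emph{flat} sequence, given by $g_i^2=\min\{\lambda,(\E(A)-\lambda(i-1))_+\}$. This sequence is admissible because its tail after $s$ is $(\E(A)-\lambda s)_+\le A(s)^2$. Any two flat sequences are ordered coordinatewise, so
\begin{align}\label{eq:sandwich}
\lambda\le\min\{\E(A),\E(B)\}\le\B(A,B)\le\sqrt{\E(A)\E(B)}.
\end{align}
The right side corresponds to the product rate.

\section{Inference for $\beta$}

\subsection{The Case of a Single Coefficient}\label{sec:q1}

In low dimensions, the least-squares estimator is the value $b$ for which the residuals of $X$ and of $Y-Xb$, after regression on $Z$, are orthogonal. We will imitate this description. \citet{law2019} take the residuals of $Y$ itself, whose mean $\nu\beta+\mu$ inherits the complexity of both nuisances. Working with $Y-Xb$ keeps them apart, as in the tests of \citet{zhu2018} and \citet{shah2023}.

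For the regressions, we use the exponential weights of \citet{leung2006} with a sparsity prior on all models, in the manner of \citet{rigollet2011}. Fix $\alpha>0$. For $v\in\R^n$, define weights summing to one, a fit, and a residual by
\begin{align*}
w_m(v)\propto\exp\left(-3\lambda|m|-\frac1\alpha\|\pp mv\|^2\right),\qquad F(v)=\sum_mw_m(v)P_mv,\qquad R(v)=v-F(v).
\end{align*}
The following deterministic property is what permits adaptation.

\begin{proposition}\label{prop:balance}
For every design, every $v\in\R^n$, and every model $m$,
\begin{align*}
\|P_mR(v)\|^2\le4\alpha\lambda|m|.
\end{align*}
\end{proposition}

Thus, in every sparse subspace, the residual is no larger in order than the worst-case bound for pure noise, however poor the fit. Related balance conditions follow from the KKT conditions of the lasso, and they are imposed as constraints by \citet{athey2018}, \citet{gu2026a}, and \citet{gu2026b}. Here they hold automatically, at all sparsity levels and for both residuals.

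Let $W=R(X)$ and $D=W^\T X$, which is positive unless $X=0$, and put
\begin{align*}
\Psi(b)=b+D^{-1}W^\T R(Y-Xb).
\end{align*}
Write $[b]$ for a point of the grid $n^{-1/2}\mathbb Z$ nearest to $b$. The estimator is computed in three stages.
\begin{enumerate}
\item Set $b_0=D^{-1}W^\T Y$.
\item Set $b_{t+1}=\Psi([b_t])$ for $t=0,\dots,T-1$, where $T=\lceil\log_2n\rceil$.
\item Let $\betahat$ be the point of the interval $[b_0-1,b_0+1]$ nearest to $b_T$.
\end{enumerate}
The rounding is Le Cam's discretization device \citep[Section 5.7]{vaart1998}. The only tuning parameter is $\alpha$.

Let $\Lambda(f)=\min_{s\ge1}\{a_f(s)^2/\alpha+\lambda s\}$, which is within constant factors of $\E(f)$. Our assumptions involve fixed positive constants $K,L,\sigma$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{a1} $\|\mu\|^2\le Ln$ and $\|\nu\|^2\le Ln$.
\item\label{a2} The vectors $\eta$ and $\epsilon$ are independent and sub-Gaussian with parameter $K$, and $\p(\|\eta\|^2<\sigma^2n)\to0$.
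\item\label{a3} $\alpha\ge56K^2$ and $\max\{\Lambda(\mu),\Lambda(\nu)\}\le2^{-12}\sigma^2n/K^2$.
\end{enumerate}
Assumption \ref{a3} is a condition on the tuning constant. If $\E(\mu)+\E(\nu)=o(n)$, it holds for large $n$ with any $\alpha\ge56K^2$. Moreover, $\Lambda(\mu)$ and $\Lambda(\nu)$ are at most $Ln/\alpha+\lambda$. So if $\log p=o(n)$ and $\alpha\ge K^2\max(56,2^{13}L/\sigma^2)$, it holds for large $n$ for \emph{all} means satisfying \ref{a1}.

\begin{theorem}\label{thm:rate}
Assume \ref{a1}--\ref{a3}. There is a constant $C$, depending only on $K,L,\sigma,\alpha$, such that for every design and every $1\le x\le n$,
\begin{align*}
|\betahat-\beta|\le C\left(\sqrt{\frac xn}+\frac{\B(\mu,\nu)}n\right)
\end{align*}
with probability at least $1-11e^{-x}-8/n-\p(\|\eta\|^2<\sigma^2n)$.
\end{theorem}

\begin{theorem}\label{thm:clt}
Assume \ref{a1}, \ref{a2}, and $\alpha\ge56K^2$. If
\begin{align}\label{eq:condition}
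\B(\mu,\nu)=o(\sqrt n)\qquad\text{and}\qquad\E(\mu)+\E(\nu)=o(n),
\end{align}
then $\betahat-\beta=\eta^\T\epsilon/\|\eta\|^2+\op(n^{-1/2})$. If, in addition, $\eta$ and $\epsilon$ have i.i.d.\ entries with variances $\sigma_\eta^2$ and $\sigma_\epsilon^2$, then
\begin{align*}
\sqrt n(\betahat-\beta)\cond\n\left(0,\frac{\sigma_\epsilon^2}{\sigma_\eta^2}\right),
\end{align*}
and $\hat\sigma_\eta^2=\|W\|^2/n$ and $\hat\sigma_\epsilon^2=\|R(Y-X\betahat)\|^2/n$ are consistent.
\end{theorem}

The limiting variance is the information bound for Gaussian errors. The interval $\betahat\pm z\hat\sigma_\epsilon/(\hat\sigma_\eta\sqrt n)$, with $z$ a normal quantile, has asymptotically exact coverage.

\begin{remark}
The assumptions of \citet{law2019} say that $\E(\mu)$ and $\E(\nu)$ are both $o(\sqrt n)$, which implies \eqref{eq:condition} by \eqref{eq:sandwich}. If either mean is exactly $s$-sparse, then $\B\le s\log p$. Hence \eqref{eq:condition} holds as soon as
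\begin{align*}
\min(s_\gamma,s_\delta)=o(\sqrt n/\log p)\qquad\text{and}\qquad\max(s_\gamma,s_\delta)=o(n/\log p).
\end{align*}
For $\sqrt n$-consistency alone, Theorem \ref{thm:rate} requires no sparsity of the second mean.
\end{remark}

\begin{remark}
The expansion in Theorem \ref{thm:clt} allows dependent entries. Suppose $\eta\sim\n_n(0,\sigma_\eta^2I)$ and $\epsilon\sim\n_n(0,\Sigma_\epsilon)$, with $\|\Sigma_\epsilon\|=O(1)$ and $\Tr(\Sigma_\epsilon)/n\to\bar d$. Conditioning on $\epsilon$ gives the limit $\n(0,\bar d/\sigma_\eta^2)$. This extends the result of \citet{law2019} on correlated errors to the range \eqref{eq:condition}.
\end{remark}

For testing, the second half of \eqref{eq:condition} can be dropped. The next statistic is the analogue of the lasso-based one of \citet{shah2023}. Its assumption on $Z$ can always be met by appending columns.

\begin{proposition}\label{prop:test}
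Assume \ref{a1}--\ref{a3} and $\B(\mu,\nu)=o(\sqrt n)$. Suppose the errors have i.i.d.\ entries with $\min(\sigma_\eta^2,\sigma_\epsilon^2)>\sigma^2$, and that the columns of $I_n$ are among those of $Z$. Then
\begin{align*}
\sqrt n\,\frac{R(X)^\T R(Y-X\beta)}{\|R(X)\|\,\|R(Y-X\beta)\|}\cond\n(0,1).
\end{align*}
\end{proposition}

\subsection{Libraries of Learners}\label{sec:library}

The columns need not be equally costly. Take any finite number of columns, any $\lambda\ge\log n$, and integers $\omega_j\ge1$ with $\sum_je^{-\lambda\omega_j}\le1$. Read $|m|$ as $\sum_{j\in m}\omega_j$ in all definitions. The proofs of Theorems \ref{thm:rate} and \ref{thm:clt} use only the following properties of the size: it is an additive, integer-valued upper bound for the number of columns, and $\sum_me^{-\lambda|m|}\le e$. Both theorems therefore hold in this generality.

For example, let $\mathcal G_1,\dots,\mathcal G_M\subset\R^n$ be finite sets chosen independently of the errors, such as covers of several function classes at several resolutions. Take all their elements as columns, let $\lambda=\log n$, and give the elements of $\mathcal G_j$ the weight $\lfloor\log(nM\#\mathcal G_j)/\lambda\rfloor$.

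\begin{corollary}\label{cor:library}
With this choice, Theorem \ref{thm:rate} holds with $\B(\mu,\nu)$ replaced by the minimum of \eqref{eq:four} over all pairs $(j,l)$, where
\begin{align*}
a_\gamma=\operatorname{dist}(\mu,\mathcal G_j),\quad k_\gamma=\log(nM\#\mathcal G_j),\quad a_\delta=\operatorname{dist}(\nu,\mathcal G_l),\quad k_\delta=\log(nM\#\mathcal G_l).
\end{align*}
\end{corollary}

This answers the adaptation question of \citet{hu2026} for independent errors, with complexity measured by covering numbers in place of localized Rademacher averages.

\subsection{Several Coefficients}\label{sec:q}

Let $X=N+H\in\R^{n\times q}$ with $q$ fixed. Let $W$ have columns $R(X_j)$, and define $\betahat$ as before, with the rounding and the third stage applied to each coordinate.

\begin{theorem}\label{thm:q}
Suppose the rows of $H$ are i.i.d.\ with invertible covariance $\Sigma_H$, and the entries of $\epsilon$ are i.i.d.\ and independent of $H$. Let $\epsilon$ and each column of $H$ be sub-Gaussian with parameter $K$, and let $\alpha\ge8(2q+5)K^2$. If every pair $(\mu,N_j)$ satisfies \ref{a1} and \eqref{eq:condition}, then
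\begin{align*}
\sqrt n(\betahat-\beta)\cond\n_q\left(0,\sigma_\epsilon^2\Sigma_H^{-1}\right).
\end{align*}
\end{theorem}

The sparser member of the pair $(\mu,N_j)$ may change with $j$.

\subsection{Optimality of the Rate}\label{sec:lower}

We return to $q=1$. For profiles $A,B\le\sqrt n$, let $\Theta(Z;A,B)$ be the set of models \eqref{eq:model} with independent errors $\eta\sim\n_n(0,\sigma_\eta^2I)$ and $\epsilon\sim\n_n(0,\sigma_\epsilon^2I)$ such that
\begin{align*}
\sigma_\eta^2,\sigma_\epsilon^2\in[1/2,1],\qquad\|\mu\|^2,\|\nu\|^2\le n,\qquad a_\mu\le A,\qquad a_\nu\le B.
\end{align*}
Let $\B_S(A,B)$ be defined like $\B(A,B)$, but using only sequences that vanish after index $S$.

\begin{theorem}\label{thm:lower}
Fix $c\in(0,1/2)$. Suppose $\log p=o(n)$ and $1\le S\le p^{1/2-c}$. For any profiles $A,B\le\sqrt n$, which may depend on $n$, there is a set of designs with the following properties. It contains a matrix of i.i.d.\ $\n(0,1)$ entries with probability tending to one, and for $Z$ in this set:
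\begin{enumerate}
\item For large $n$ and a constant $c'>0$ depending only on $c$,
\begin{align*}
\inf_{\tilde\beta}\sup_{\Theta(Z;A,B)}\p\left(|\tilde\beta-\beta|\ge c'\left(\frac1{\sqrt n}+\frac{\B_S(A,B)}n\right)\right)\ge\frac14.
\end{align*}
\item If some estimator satisfies $\sqrt n(\sigma_\eta/\sigma_\epsilon)(\tilde\beta-\beta)\cond\n(0,1)$ uniformly over $\Theta(Z;A,B)$, then $\B_S(A,B)=o(\sqrt n)$.
\end{enumerate}
Moreover, $\B_n(A,B)\ge\B(A,B)/2$.
\end{theorem}

The proof hides a common sparse direction in both means, following \citet{cai2017}; see also \citet{bradic2019} and \citet{gu2026b}. We let the sizes of its coefficients follow an arbitrary admissible pair. Taking $S=n$ and applying Theorem \ref{thm:rate} gives the minimax rate.

\begin{corollary}\label{cor:minimax}
Let $p\ge n^{2+c}$ for some $c>0$, and let $\log p=o(n)$. For all profiles $A,B\le\sqrt n$, the minimax rate in probability over $\Theta(Z;A,B)$, for the least favorable design, is
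\begin{align*}
\frac1{\sqrt n}+\frac{\B(A,B)}n.
\end{align*}
The estimator $\betahat$ with $\alpha=2^{15}$ attains it simultaneously for all $Z$, $A$, and $B$. If $\E(A)+\E(B)=o(n)$, then uniformly efficient estimation is possible for all designs if and only if $\B(A,B)=o(\sqrt n)$.
\end{corollary}

For smaller $p$, our bounds match whenever $\B_S\asymp\B$ for some $S\le p^{1/2-c}$, and we do not claim sharpness otherwise. The choice $S=\lceil\sqrt n\rceil$ shows that $\min(s_\gamma,s_\delta)=o(\sqrt n/\log p)$ is necessary for efficiency already when $p\ge n^{1+c}$.

The functional is easy to evaluate in the standard cases.

\begin{proposition}\label{prop:examples}\leavevmode
\begin{enumerate}
\item Let $A(s)=\sqrt n$ for $s<s_\gamma$ and $A(s)=a_\gamma\le\sqrt n$ for $s\ge s_\gamma$, and suppose $k_\gamma=\lambda s_\gamma\le n$. Define $B$ likewise from $s_\delta$ and $a_\delta$. Then $\B(A,B)$ is of the order of \eqref{eq:four}.
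\item Let $A(s)=\sqrt n\,s^{-\xi_1}$ and $B(s)=\sqrt n\,s^{-\xi_2}$ with fixed $\xi_1\ge\xi_2>0$, and suppose $r=\lambda/n\to0$. Then
\begin{align*}
\frac{\B(A,B)}n\asymp
\begin{cases}
r^{2\xi_1/(2\xi_1+1)}&\text{if }\xi_1>1/2,\\
r^{1/2}\log(1/r)&\text{if }\xi_1=1/2>\xi_2,\\
r^{(\xi_1+\xi_2)/(2\xi_2+1)}&\text{otherwise}.
\end{cases}
\end{align*}
\end{enumerate}
\end{proposition}

When $\log p\asymp\log n$, the second part recovers the boundary of \citet{bradic2019}, now for arbitrary designs, and it gives the rate on both sides of that boundary. It also shows that one sparsity level for each mean is not enough. For $\xi_1=3/4$ and $\xi_2=1/10$, minimizing \eqref{eq:four} over $s_\gamma$ and $s_\delta$ gives $nr^{10/21}$, which misses the parametric rate. In contrast, $\B\asymp nr^{3/5}$ and $\betahat$ is efficient.

\begin{remark}
Section 2.4 of the arXiv version of \citet{law2019} asserts that, for Gaussian designs with unrestricted covariance, $\sqrt n$-consistency forces both sparsities to be $O(\sqrt n/\log p)$. We take $\sigma_\eta$ bounded away from zero, since otherwise the assertion is vacuous. In that model, \ref{a1} holds with probability tending to one. Theorem \ref{thm:rate} then gives $\sqrt n$-consistency whenever $\min(s_\gamma,s_\delta)=O(\sqrt n/\log p)$, so the assertion is false. The argument given there applies a minimax bound to a subfamily in which the covariance depends on $\gamma$, and the bound is not established for that subfamily.
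\end{remark}

\section{Computation}\label{sec:computation}

The estimator requires $\lceil\log_2n\rceil+1$ evaluations of $F$. Each can be approximated by the Metropolis--Hastings chain of \citet{rigollet2011}. Our theorems concern the exact weights, and we make no claim about mixing times. In view of the hardness result of \citet{zhang2014lower} for sparse prediction, we do not expect a polynomial time implementation for all designs. The numerical constants have not been optimized.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:q1}}

In this subsection, $C$ denotes constants depending only on $K,L,\sigma,\alpha$, and $\B=\B(\mu,\nu)$. We repeatedly use $\sum_me^{-\lambda|m|}=(1+1/p)^p\le e$.

\begin{proof}[Proof of Proposition \ref{prop:balance}]
Write $w_k=w_k(v)$. For every model $k$,
\begin{align*}
\|P_m\pp kv\|^2\le\|P_{k\cup m}\pp kv\|^2=\|\pp kv\|^2-\|\pp{k\cup m}v\|^2.
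\end{align*}
Jensen's inequality and the definition of the weights give
\begin{align*}
\exp\left(\frac{\|P_mR(v)\|^2}\alpha\right)\le\sum_kw_k\exp\left(\frac{\|\pp kv\|^2-\|\pp{k\cup m}v\|^2}\alpha\right)=\sum_kw_{k\cup m}e^{3\lambda|m\setminus k|}.
\end{align*}
Each model equals $k\cup m$ for at most $2^{|m|}$ choices of $k$. The last sum is therefore at most $2^{|m|}e^{3\lambda|m|}\le e^{4\lambda|m|}$.
\end{proof}

Let $\bar P_m$ be the projection onto the span of $Z_m$, $\mu$, and $\nu$. Let $\Omega$ be the event that $\sigma^2n\le\|\eta\|^2\le5K^2n$, $\|\epsilon\|^2\le5K^2n$, and
\begin{align}\label{eq:noise}
\max\left(\|\bar P_m\eta\|^2,\|\bar P_m\epsilon\|^2\right)\le7K^2\lambda(|m|+1)\qquad\text{for all }m.
\end{align}
By Theorem 2.1 of \citet{hsu2012}, a projection $P$ of rank $d$ and a sub-Gaussian vector $\xi$ satisfy $\p(\|P\xi\|^2>K^2(d+2\sqrt{dt}+2t))\le e^{-t}$. Apply this to $\bar P_m$ with $d\le|m|+2$ and $t=\lambda(|m|+1)$, and to $I$ with $d=t=n$. A union bound gives $\p(\Omega^c)\le8/n+\p(\|\eta\|^2<\sigma^2n)$.

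We first record an oracle inequality in exponential form.

\begin{lemma}\label{lem:oracle}
Let $v=f+\xi$, where $f\in\operatorname{span}(\mu,\nu)$ and $\xi=u\epsilon+h\eta$ with $|u|,|h|\le1$. Put $\Delta_m=\|f-P_mv\|^2$. On $\Omega$,
\begin{align*}
\sum_mw_m(v)\exp\left(\frac{\Delta_m}{2\alpha}+\lambda|m|\right)\le e^{6\Lambda(f)}.
\end{align*}
Consequently, $\|f-F(v)\|^2\le\sum_mw_m(v)\Delta_m\le12\alpha\Lambda(f)$ and $\sum_mw_m(v)\lambda|m|\le6\Lambda(f)$. When $h=0$, only the bounds on $\epsilon$ in \eqref{eq:noise} are needed.
\end{lemma}

\begin{proof}
By \eqref{eq:noise} and $\alpha\ge56K^2$, we have $\|\bar P_m\xi\|^2\le\alpha\lambda(|m|+1)/2$. Since $f-P_mv$ lies in the range of $\bar P_m$,
\begin{align*}
\|\pp mv\|^2=\|\xi+f-P_mv\|^2\ge\|\xi\|^2+\Delta_m/2-\alpha\lambda(|m|+1).
\end{align*}
Let $s\ge1$ attain $\Lambda(f)$, and let the model $k$ attain $a=a_f(s)$. In the same way,
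\begin{align*}
\|\pp kv\|^2\le\|\xi+\pp kf\|^2\le\|\xi\|^2+2a^2+\alpha\lambda s.
\end{align*}
Hence
\begin{align*}
w_m(v)\le\frac{w_m(v)}{w_k(v)}\le\exp\left(-\frac{\Delta_m}{2\alpha}-2\lambda|m|+\frac{2a^2}\alpha+5\lambda s\right).
\end{align*}
The first claim follows from $\sum_me^{-\lambda|m|}\le e^{\lambda s}$, and the others follow from Jensen's inequality.
\end{proof}

For $|h|\le1$, write
\begin{align*}
f_h=\mu+h\nu,\qquad v_h=Y-X(\beta-h)=f_h+\epsilon+h\eta,\qquad\Lambda_h=\Lambda(f_h).
\end{align*}
By \ref{a1},
\begin{align}\label{eq:lambdah}
\Lambda_h\le2\Lambda(\mu)+2Lnh^2/\alpha.
\end{align}
We also need bounds on $W$ and $D$. On $\Omega$, we have $\|W\|\le\|X\|\le C\sqrt n$ and $|\eta^\T\mu|+|\eta^\T\nu|\le C\sqrt{n\lambda}$. Since $W-\eta=\nu-F(X)$, Lemma \ref{lem:oracle} gives
\begin{align}\label{eq:W}
\|W-\eta\|^2\le C\E(\nu),\qquad\left|D-\|\eta\|^2\right|\le C\sqrt{n\E(\nu)}.
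\end{align}
Further, $D=\sum_mw_m(X)\|\pp mX\|^2$ and $\|\pp mX\|^2\ge\|\eta\|^2-\|\bar P_m\eta\|^2$. Thus \eqref{eq:noise}, Lemma \ref{lem:oracle}, and \ref{a3} yield
\begin{align}\label{eq:D}
D\ge\|\eta\|^2-49K^2\Lambda(\nu)\ge\sigma^2n/2.
\end{align}

The next lemma splits the simpler mean into pieces whose total cost is controlled by $\B$.

\begin{lemma}\label{lem:chain}
If $\E(f)\le\E(f')$, there are models $M_0\subseteq\dots\subseteq M_J$ with $\lambda|M_0|\le\E(f)$, $\|\pp{M_0}f\|^2\le\E(f)$, $\lambda|M_J|\le2\E(f')$, and
\begin{align*}
\sum_{j=1}^J\sqrt{\lambda|M_j|}\,\|(P_{M_j}-P_{M_{j-1}})f\|+\sqrt{\E(f')}\,\|\pp{M_J}f\|\le4\B(f,f').
\end{align*}
\end{lemma}

\begin{proof}
Let $s_0=\lfloor\E(f)/\lambda\rfloor\ge1$. It is at least the minimizer in $\E(f)$, so $a_f(s_0)^2\le\E(f)\le2\lambda s_0$. Put $s_j=2^js_0$, and let $J$ be the largest index with $\lambda s_J\le\E(f')$. Let $M_j$ be the union of models attaining $a_f(s_0),\dots,a_f(s_j)$. Then $|M_0|\le s_0$ and $|M_j|\le2s_j$, which gives the first three claims.

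Let $r_j=\|(P_{M_j}-P_{M_{j-1}})f\|$ for $1\le j\le J$, and let $r_{J+1}=\|\pp{M_J}f\|$. By orthogonality,
\begin{align*}
\sum_{l\ge j}r_l^2=\|\pp{M_{j-1}}f\|^2\le a_f(s_{j-1})^2.
\end{align*}
Consider the integer blocks $I_1=(0,s_0]$ and $I_j=(s_{j-2},s_{j-1}]$ for $2\le j\le J+1$. They satisfy $|I_j|\ge\max(s_0,s_j/4)$. Set $g_i=r_j/\sqrt{2|I_j|}$ for $i\in I_j$, and $g_i=0$ for $i>s_J$. Then $g_i^2\le\lambda$. If $s+1\in I_j$, then $\sum_{i>s}g_i^2\le a_f(s_{j-1})^2\le a_f(s)^2$. So $g$ is admissible for $a_f$.

The flat sequence for $a_{f'}$ equals $\sqrt\lambda$ up to index $s_J$. Therefore
\begin{align*}
\B(f,f')\ge\sum_{j=1}^{J+1}r_j\sqrt{\lambda|I_j|/2}\ge\frac14\sum_{j=1}^{J+1}r_j\sqrt{2\lambda s_j}.
\end{align*}
It remains to use $|M_j|\le2s_j$ and $\E(f')<\lambda s_{J+1}$.
\end{proof}

\begin{lemma}\label{lem:bias}
On $\Omega$, the following hold for all $|h|\le1$.
\begin{enumerate}
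\item If $\E(\mu)\le\E(\nu)$, then $|R(X)^\T(\mu-F(v_h))|\le C(\B+nh^2)$.
\item If $\E(\nu)\le\E(\mu)$, then $|R(v_h)^\T(\nu-F(X))|\le C(\B+nh^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f,f',u,\xi,v)$ be $(\mu,\nu,R(X),\eta,v_h)$ in the first case and $(\nu,\mu,R(v_h),\epsilon+h\eta,X)$ in the second. In both cases, Lemma \ref{lem:oracle} and \eqref{eq:lambdah} give
\begin{align}\label{eq:inputs}
\|u-\xi\|^2\le C(\E(f')+nh^2),\qquad\sum_mw_m(v)\left(\|f-P_mv\|^2+\lambda|m|\right)\le C(\E(f)+nh^2).
\end{align}
With the models of Lemma \ref{lem:chain}, write
\begin{align*}
f-F(v)=\sum_mw_m(v)(P_{M_0}f-P_mv)+\sum_{j=1}^J(P_{M_j}-P_{M_{j-1}})f+\pp{M_J}f.
\end{align*}
We bound the inner product of $u$ with each of the three parts.

The vector $P_{M_0}f-P_mv$ lies in the span of $Z_{M_0\cup m}$. By Proposition \ref{prop:balance},
\begin{align*}
|u^\T(P_{M_0}f-P_mv)|&\le2\sqrt{\alpha\lambda(|M_0|+|m|)}\left(\sqrt{\E(f)}+\|f-P_mv\|\right)\\
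&\le C\left(\E(f)+\lambda|m|+\|f-P_mv\|^2\right).
\end{align*}
By \eqref{eq:inputs}, the first part contributes at most $C(\E(f)+nh^2)$. The second contributes at most $C\B$, by Proposition \ref{prop:balance} and Lemma \ref{lem:chain}.

The third part lies in the range of $\bar P_{M_J}$. By \eqref{eq:noise} and \eqref{eq:inputs}, it contributes at most
\begin{align*}
\left(\|\bar P_{M_J}\xi\|+\|u-\xi\|\right)\|\pp{M_J}f\|\le C\left(\sqrt{\E(f')}+\sqrt n|h|\right)\|\pp{M_J}f\|\le C\left(\B+\E(f)+nh^2\right).
\end{align*}
Finally, $\E(f)\le\B$ by \eqref{eq:sandwich}.
\end{proof}

When $\nu$ is the simpler mean, we must also control the correlation between $\eta$ and the fit of $v_h$. These are dependent unless $h=0$. We use the fact that $F$ is the gradient of a convex function.

\begin{lemma}\label{lem:stable}
Fix $|h|\le1$ and $x>0$. On $\Omega$, outside an event of probability at most $2e^{-x}$,
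\begin{align*}
|\eta^\T(F(v_h)-f_h)|\le252K^2\Lambda_h|h|+C\left(\sqrt{\Lambda_hx}+x\right).
\end{align*}
\end{lemma}

\begin{proof}
The function $G(v)=\frac\alpha2\log\sum_m\exp(-3\lambda|m|+\|P_mv\|^2/\alpha)$ is convex, and $\nabla G=F$. Put $v=f_h+\epsilon$, which is independent of $\eta$, and
\begin{align*}
\phi(t)=G(v+t\eta)-G(v)-t\eta^\T f_h.
\end{align*}
Then $\phi$ is convex and $\phi(0)=0$, and the quantity to be bounded is $|\phi'(h)|$. On $\Omega$, we have $\|P_m\eta\|^2\le14K^2\lambda|m|$ for all $m$, including the empty model. With $\theta=14K^2t^2/\alpha$, it follows that
\begin{align*}
e^{2\phi(t)/\alpha}\le Q(t):=\sum_mw_m(v)\exp\left(\frac{2t}\alpha\eta^\T(P_mv-f_h)+\theta\lambda|m|\right).
\end{align*}
If $|t|\le2$, then $\theta\le1$. When $\epsilon$ satisfies its bounds in \eqref{eq:noise}, sub-Gaussianity of $\eta$, Jensen's inequality, and Lemma \ref{lem:oracle} give
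\begin{align*}
\e(Q(t)\mid\epsilon)\le\sum_mw_m(v)\exp\left(\theta\left(\frac{\|P_mv-f_h\|^2}{2\alpha}+\lambda|m|\right)\right)\le e^{6\theta\Lambda_h}.
\end{align*}
Take $t=\max\{2|h|,\min(1,\sqrt{x/\Lambda_h})\}$. By Markov's inequality, on $\Omega$ and outside an event of probability at most $2e^{-x}$,
\begin{align*}
\max\{\phi(t),\phi(-t)\}\le M:=42K^2t^2\Lambda_h+\alpha x/2.
\end{align*}
Convexity now gives $\phi\le M$ on $[-t,t]$. It also gives $0=\phi(0)\le\frac23\phi(h)+\frac13\phi(-2h)$, so that $\phi(h)\ge-M/2$. Hence
\begin{align*}
\pm\phi'(h)\le\frac{\phi(h\pm t/2)-\phi(h)}{t/2}\le\frac{3M}t=126K^2t\Lambda_h+\frac{3\alpha x}{2t}.
\end{align*}
Substituting the value of $t$ proves the lemma.
\end{proof}

We can now describe one step of the iteration. Let $U=W^\T\epsilon$ if $\E(\mu)\le\E(\nu)$, and $U=\eta^\T\epsilon$ otherwise.

\begin{lemma}\label{lem:step}
Let $x\ge1$ and $x_h=x+2\log(1+\sqrt n|h|)$. On $\Omega$, outside an event of probability at most $7e^{-x}$, every $b\in n^{-1/2}\mathbb Z$ with $h=\beta-b\in[-1,1]$ satisfies
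\begin{align}\label{eq:step}
|D(\Psi(b)-\beta)-U|\le504K^2\Lambda(\mu)|h|+C\left(\B+nh^2+\sqrt{\E(\mu)x_h}+x_h\right).
\end{align}
\end{lemma}

\begin{proof}
By definition, $D(\Psi(b)-\beta)=W^\T R(v_h)-hD$. Suppose first that $\E(\mu)\le\E(\nu)$. Since $v_h=\mu+\epsilon+hX$,
\begin{align}\label{eq:case1}
W^\T R(v_h)-hD=W^\T\epsilon+W^\T(\mu-F(v_h)),
\end{align}
and the first part of Lemma \ref{lem:bias} applies.

Otherwise, use $W=\eta+\nu-F(X)$ to write
\begin{align*}
W^\T R(v_h)-hD=\eta^\T\epsilon+h(\|\eta\|^2-D)+R(v_h)^\T(\nu-F(X))-\eta^\T(F(v_h)-f_h).
\end{align*}
Here $\E(\nu)\le\B$. By \eqref{eq:W} and Lemma \ref{lem:bias}, the second and third terms are at most $C(\B+nh^2)$ in absolute value. For the last term, apply Lemma \ref{lem:stable} at each grid point, with $x_h$ in place of $x$. The total exceptional probability is at most $4e^{-x}\sum_{j\ge1}j^{-2}\le7e^{-x}$. The claim follows from \eqref{eq:lambdah} and $|h|\sqrt{nx_h}\le nh^2+x_h$.
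\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Conditioning on $\eta$ shows that $|W^\T\epsilon|+|\eta^\T\epsilon|\le C\sqrt{nx}$ on $\Omega$, outside an event of probability at most $4e^{-x}$. We work where this bound and Lemma \ref{lem:step} hold. Put $\varrho=\sqrt{x/n}+\B/n$, and note that $\varrho\ge n^{-1/2}$.

We begin with the initial value, which satisfies $D(b_0-\beta)=W^\T\epsilon+W^\T\mu$. By \eqref{eq:W}, we have $|W^\T\mu|\le C\sqrt{n\E(\nu)}$. If $m$ attains $\E(\mu)$, Proposition \ref{prop:balance} also gives
\begin{align*}
|W^\T\mu|\le\|P_mW\|\|\mu\|+\|W\|\|\pp m\mu\|\le C\sqrt{n\E(\mu)}.
\end{align*}
So $|b_0-\beta|\le C(\varrho+\sqrt\varrho)$, by \eqref{eq:sandwich} and \eqref{eq:D}. Since $|\betahat-b_0|\le1$, the theorem follows when $\varrho$ exceeds any fixed positive constant. We may thus assume that $\varrho$ is sufficiently small.

Next we show that $\Psi$ contracts toward $\beta$. By \ref{a3} and \eqref{eq:D}, we have $504K^2\Lambda(\mu)\le D/4$. Both $\E(\mu)$ and $x_h$ are at most $Cn$. Using $\log(1+y)\le y$ and the arithmetic--geometric mean inequality,
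\begin{align*}
C\left(\sqrt{\E(\mu)x_h}+x_h\right)\le C'\sqrt{nx}+C'\sqrt{n^{3/2}|h|}\le C''\sqrt{nx}+D|h|/8.
\end{align*}
Hence \eqref{eq:step} gives $|\Psi(b)-\beta|\le3|h|/8+C_1h^2+C_1\varrho$ for a constant $C_1\ge1$. For grid points with $|h|\le h_0=1/(8C_1)$, this is at most $|h|/2+C_1\varrho$.

For small $\varrho$, we have $|b_0-\beta|\le h_0/2$, and rounding moves a point by at most $\varrho$. By induction, all iterates stay within $h_0/2$ of $\beta$, and
\begin{align}\label{eq:iterates}
|b_t-\beta|\le2^{-t}+2(C_1+1)\varrho.
\end{align}
In particular, $\betahat=b_T$. Since $2^{-T}\le1/n$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Under \eqref{eq:condition}, assumption \ref{a3} holds for large $n$. Fix $x\ge1$ and work on the event in the preceding proof. For large $n$, we have $\betahat=\Psi([b_{T-1}])$, and \eqref{eq:iterates} shows that $h=\beta-[b_{T-1}]$ satisfies $|h|\le C\sqrt{x/n}$. Then $x_h\le Cx$, and \eqref{eq:step} gives
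\begin{align*}
|D(\betahat-\beta)-U|\le C\left(\E(\mu)\sqrt{x/n}+\B+x+\sqrt{\E(\mu)x}\right)=o(\sqrt n).
\end{align*}
Since $x$ is arbitrary, $D(\betahat-\beta)=U+\op(\sqrt n)$.

The vector $W-\eta$ is independent of $\epsilon$. Hence \eqref{eq:W} implies $U=\eta^\T\epsilon+\op(\sqrt n)$ and $D=\|\eta\|^2+\op(n)$. This proves the expansion, and the normal limit follows from the central limit theorem.

Consistency of $\hat\sigma_\eta^2$ follows from \eqref{eq:W}. On $\Omega$, Lemma \ref{lem:oracle} gives $\|R(v_h)-\epsilon\|\le|h|\|\eta\|+\sqrt{12\alpha\Lambda_h}$ for all $|h|\le1$. At $h=\beta-\betahat$, this is $\op(\sqrt n)$ by \eqref{eq:lambdah}. So $\hat\sigma_\epsilon^2$ is consistent as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
The statistic and the assumptions are symmetric in $(\nu,\eta)$ and $(\mu,\epsilon)$, so we may assume $\E(\mu)\le\E(\nu)$. By \eqref{eq:case1} and Lemma \ref{lem:bias} at $h=0$, we have $W^\T R(v_0)=W^\T\epsilon+\op(\sqrt n)$. Since $\E(\mu)\le\B=o(\sqrt n)$, Lemma \ref{lem:oracle} gives $\|R(v_0)\|^2/n=\sigma_\epsilon^2+\op(1)$.

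On $\Omega$, we have $\|W\|\ge D/\|X\|\ge\sqrt n/C$. Proposition \ref{prop:balance}, applied to the columns of $I_n$, gives $\max_iW_i^2\le4\alpha\lambda=o(n)$. Lindeberg's theorem, conditionally on $\eta$, shows that $W^\T\epsilon/(\sigma_\epsilon\|W\|)\cond\n(0,1)$.
\end{proof}

\subsection{Proofs for Sections \ref{sec:library} and \ref{sec:q}}

\begin{proof}[Proof of Corollary \ref{cor:library}]
The weight of an element of $\mathcal G_j$ is at least $\max\{1,\log(M\#\mathcal G_j)/\lambda\}$, so the summability condition holds. Fix $(j,l)$, and let $s$ be the weight attached to $\mathcal G_j$. Then $\lambda s\le k_\gamma$ and $a_\mu(s)\le a_\gamma$, and similarly for $\nu$. For admissible $g$ and $d$, splitting the sum at $s$ gives
\begin{align}\label{eq:split}
\sum_ig_id_i\le\lambda s+a_\gamma\|d\|\le k_\gamma+a_\gamma\left(a_\delta+\sqrt{k_\delta}\right).
\end{align}
Exchanging the two means gives the other term of the minimum in \eqref{eq:four}.
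\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $|h|$ denote the $\ell_1$-norm of $h\in\R^q$. Put $f_h=\mu+Nh$, $v_h=f_h+\epsilon+Hh$, and $\B=\max_j\B(\mu,N_j)$. Include all columns of $N$ in the range of $\bar P_m$. Then \eqref{eq:noise} holds with probability tending to one for $\epsilon$ and each $H_j$, with $2q+5$ in place of $7$. The condition on $\alpha$ is adjusted accordingly, so Lemma \ref{lem:oracle} is unchanged. Lemma \ref{lem:bias} holds for each pair $(\mu,N_j)$ by the same proof.

As in \eqref{eq:W}, we have $D_{jk}=H_j^\T H_k+O(\sqrt{n\E(N_j)})$. Hence $D/n\to\Sigma_H$ in probability, which replaces \eqref{eq:D}.

In Lemma \ref{lem:stable}, use the convex function $\phi(z)=G(v+Hz)-G(v)-f_h^\T Hz$ on $\R^q$. The argument given there shows that $\phi\le M=C(t^2\Lambda_h+x)$ at the $2q$ points $\pm te_j$, outside an event of probability at most $2qe^{-x}$. By convexity, $\phi\le M$ on the $\ell_1$-ball of radius $t$, and $\phi(h)\ge-M/2$. Comparing $\phi(h)$ with $\phi(h\pm te_j/2)$ gives $|\partial_j\phi(h)|\le3M/t$.

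Now take $x_h=x+(q+1)\log(1+\sqrt n|h|)$, so that $\sum e^{-x_h}\le Ce^{-x}$ over the grid. Then \eqref{eq:step} holds in each coordinate $j$, with a different constant in its first term. Here $U_j=W_j^\T\epsilon$ if $\E(\mu)\le\E(N_j)$, and $U_j=H_j^\T\epsilon$ otherwise. The first term is $o(n)|h|$, and the bound on $W_j^\T\mu$ is unchanged. The proofs of Theorems \ref{thm:rate} and \ref{thm:clt} therefore give $D(\betahat-\beta)=H^\T\epsilon+\op(\sqrt n)$. The multivariate central limit theorem completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $g$ and $d$ attain $\B_S=\B_S(A,B)$. For large $n$, their squared norms are at most $\lambda+n\le2n$. Choose $S$ disjoint groups of $\lfloor p/S\rfloor$ columns. Draw $\pi_i$ uniformly from the $i$th group, independently over $i$. With $\kappa^2=c/8\le1/16$, set
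\begin{align*}
\gamma=\frac\kappa{\sqrt n}\sum_{i\le S}g_ie_{\pi_i},\qquad\delta=\frac\kappa{\sqrt n}\sum_{i\le S}d_ie_{\pi_i},\qquad\tau=\gamma^\T\delta=\frac{\kappa^2\B_S}n.
\end{align*}
Then $\|\gamma\|^2$, $\|\delta\|^2$, and $\tau$ are at most $2\kappa^2\le1/8$. Let $Z$ have i.i.d.\ $\n(0,1)$ entries, and consider the following laws of $(Z,X,Y)$:
\begin{align*}
\p_0:&\quad\beta=\tau,\quad\mu=\nu=0,\quad\sigma_\eta^2=1,\quad\sigma_\epsilon^2=1-\tau^2,\\
\p_\pi:&\quad\beta=0,\quad\mu=Z\gamma,\quad\nu=Z\delta,\quad\sigma_\eta^2=1-\|\delta\|^2,\quad\sigma_\epsilon^2=1-\|\gamma\|^2.
\end{align*}
Let $\bar\p$ be the average of $\p_\pi$ over $\pi$.

Under all these laws, $(X_i,Y_i)$ has the same covariance $\Sigma$, with unit diagonal and off-diagonal entry $\tau$. Note that $\|\Sigma^{-1}\|\le2$. Multiply $(X_i,Y_i)$ by $\Sigma^{-1/2}$. A row of the data is then standard Gaussian under $\p_0$. Under $\p_\pi$, its covariance differs from the identity only by the cross-covariance $\Gamma_\pi=(\delta,\gamma)\Sigma^{-1/2}$, and $\|\Gamma_\pi\|_{\mathrm{HS}}^2\le1/2$.

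For centered Gaussian densities $\varphi_E$ with covariance $I+E$, direct integration gives $\int\varphi_E\varphi_{E'}/\varphi_0=\det(I-EE')^{-1/2}$ when $\|E\|,\|E'\|<1$. Hence, with $\pi'$ an independent copy of $\pi$,
\begin{align*}
1+\chi^2(\bar\p,\p_0)=\e\det(I_2-\Gamma_\pi^\T\Gamma_{\pi'})^{-n}.
\end{align*}
The matrix $\Gamma_\pi^\T\Gamma_{\pi'}$ is positive semi-definite. Its trace is at most $1/2$, and also at most $4\kappa^2\lambda V/n$, where $V=\#\{i:\pi_i=\pi_i'\}$. Since $\det(I-E)^{-1}\le e^{2\Tr E}$ for positive semi-definite $E$ with trace at most $1/2$,
\begin{align*}
1+\chi^2(\bar\p,\p_0)\le\e e^{c\lambda V}\le\left(1+\frac{2Sp^c}p\right)^S\le\exp(2p^{-c})\to1.
\end{align*}
Thus the total variation distance between $\bar\p$ and $\p_0$ tends to zero.

We next check that the parameters lie in $\Theta(Z;A,B)$. For $0\le s<S$, the squared norm of $\kappa n^{-1/2}\sum_{i>s}g_iZ_{\pi_i}$ is distributed as $\kappa^2(\sum_{i>s}g_i^2)\chi_n^2/n$, and likewise for $d$. Since $\log S=o(n)$, all $2S$ of these chi-squared variables are at most $2n$ with probability tending to one. On that event, $a_\mu\le A$, $a_\nu\le B$, and $\|\mu\|^2,\|\nu\|^2\le n$.

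The law of $Z$ is the same under $\p_0$ and $\bar\p$. By Markov's inequality, there is a set of designs, of probability tending to one, on which two quantities are uniformly $o(1)$. The first is the total variation distance between the conditional laws given $Z$. The second is the probability that $\pi$ gives a parameter outside $\Theta(Z;A,B)$. Fix a design in this set and condition on it.

For any estimator,
\begin{align*}
\p_0(|\tilde\beta-\tau|\ge\tau/2)+\bar\p(|\tilde\beta|\ge\tau/2)\ge1-o(1).
\end{align*}
So the error is at least $\tau/2$ with probability at least $1/2-o(1)$ somewhere in $\Theta(Z;A,B)$. Also, take $\mu=\nu=0$ and unit variances. The laws with $\beta=0$ and $\beta=n^{-1/2}$ have Kullback--Leibler divergence $1/2$. By Pinsker's inequality, the error is at least $n^{-1/2}/2$ with probability at least $1/4$ under one of them. These two bounds prove the first claim.

Under the hypothesis of the second claim, $\bar\p(\tilde\beta\le0)\to1/2$, while
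\begin{align*}
\p_0(\tilde\beta\le0)=\p\left(\n(0,1)\le-\sqrt n\tau/\sqrt{1-\tau^2}\right)+o(1).
\end{align*}
The two probabilities differ by $o(1)$. Hence $\sqrt n\tau\to0$, that is, $\B_S=o(\sqrt n)$.

Finally, any admissible pair satisfies $\sum_ig_id_i\le\B_n+A(n)B(n)$. The sequences equal to $A(n)/\sqrt n$ and $B(n)/\sqrt n$ on the first $n$ indices, and zero afterwards, are admissible. So $A(n)B(n)\le\B_n$, and $\B\le2\B_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
On $\Theta(Z;A,B)$, assumptions \ref{a1}--\ref{a3} hold uniformly for large $n$ with $K=L=1$, $\sigma^2=1/4$, and $\alpha=2^{15}$. Moreover, $\B(\mu,\nu)\le\B(A,B)$, $\E(\mu)\le\E(A)$, and $\E(\nu)\le\E(B)$. The upper bounds follow from Theorems \ref{thm:rate} and \ref{thm:clt}; the expansion in the latter holds along every sequence of parameters, and hence uniformly. The lower bounds follow from Theorem \ref{thm:lower} with $S=n\le p^{1/(2+c)}$.
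\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
In the first part, the upper bound is \eqref{eq:split} together with its mirror image. For the lower bound, note that $\E(A)\ge\max(a_\gamma^2,k_\gamma)$, and similarly for $B$. By symmetry, assume $\E(A)\le\E(B)$, and let $d$ be the flat sequence for $B$. Since $a_\gamma\le\|d\|$, the sequence $a_\gamma d/\|d\|$ is admissible for $A$. Together with \eqref{eq:sandwich}, this gives
\begin{align*}
\B\ge\max\left\{\E(A),a_\gamma\sqrt{\E(B)}\right\}\ge\tfrac13\left(k_\gamma+a_\gamma a_\delta+a_\gamma\sqrt{k_\delta}\right).
\end{align*}

In the second part, let $g_i^*=\min(\sqrt\lambda,\sqrt n\,i^{-\xi_1-1/2})$, and define $d^*$ in the same way from $\xi_2$. Constant multiples of these sequences are admissible. Conversely, on each block $(2^j,2^{j+1}]$, an admissible $g$ has norm at most $\min(\sqrt{2^j\lambda},A(2^j))$. This is of the order of the norm of $g^*$ on the block, and likewise for $d$. Applying the Cauchy--Schwarz inequality on each block shows that $\B\asymp\sum_ig_i^*d_i^*$. With $t_j=r^{-1/(2\xi_j+1)}$, so that $t_1\le t_2$, we obtain
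\begin{align*}
\frac\B n\asymp rt_1+\sqrt r\sum_{t_1<i\le t_2}i^{-\xi_1-1/2}+t_2^{-\xi_1-\xi_2}.
\end{align*}
The first term dominates if $\xi_1>1/2$, and the last dominates if $\xi_1<1/2$. If $\xi_1=1/2$, the sum of the three is of order $\sqrt r\,(1+\log(t_2/t_1))$. This gives the stated rates.
\end{proof}

\end{document}
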